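\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\La}{\mathfrak{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Uinf}{\mathcal{U}_q(\widehat{\mathfrak{sl}_\infty})}
\newcommand{\Utor}{\mathcal{U}_q(\mathfrak{sl}_{n,\mathrm{tor}})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}

\title{Folding of simple modules and cluster algebras\\ along coverings of Dynkin diagrams}
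\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when Hernandez's folding map sends a simple \(\Uinf\)-module to a simple module of the quantum toroidal algebra \(\Utor\), for any \(n\geq2\). We prove that it does whenever the module has simple products with its nontrivial translates. We determine exactly which modules fold to real simple modules, and we show that every real simple module is such a folding. The results on real modules hold for every Galois covering of a symmetric Kac--Moody diagram. We deduce strong global foldability of the Hernandez--Leclerc ice quivers for all levels and all such coverings. Silberberg proved this at level one for the covering of an even cycle by \(A_\infty\).
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix \(q\in\C^*\), not a root of unity. A finite graph without loops defines a symmetric Kac--Moody algebra, and hence a quantum affinization. Its simple integrable modules are determined by their \(q\)-characters \(\chi_q\), which are multiplicative for the fusion product \(\ast\) of \cite{H05,H07}. A simple module \(L\) is \emph{real} if \(L\ast L\) is simple, and \emph{imaginary} otherwise. A nontrivial simple module is \emph{prime} if it is not a product of two nontrivial simple modules.

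The cycle with \(n\) vertices gives the quantum toroidal algebra \(\Utor\). This cycle is the quotient of the line \(A_\infty\) by the translation \(\Sigma:i\mapsto i+n\). Hernandez \cite{H11} used this to define a folding map \(\phi_n\) on \(q\)-characters of \(\Uinf\)-modules. He conjectured that folded \(q\)-characters belong to actual modules, and Tang and Zhang have proved this \cite{TZ}. The modules obtained are often reducible, which leaves the following problem.

\begin{question}
Which simple modules stay simple under folding, and which simple modules arise in this way?
\end{question}

Kirillov--Reshetikhin modules stay simple \cite{H11}. Negu\c{t} and Wang \cite[Theorem 4.10]{NW} obtained a covering formula for simple modules under a separation hypothesis on the spectral parameters. Our starting point is the work of Silberberg \cite[Theorem 1.4]{Sil}, which treats the Hernandez--Leclerc category \(\mathcal C_1\) for even \(n\). It shows that the ice quiver \(\Gamma_\infty\) of this category is strongly globally foldable, and that the variables of its orbit-clusters fold onto the cluster variables of the toroidal category. These are real simple modules by \cite{N11}. Foldings of seeds attached to braid words are studied in \cite{JO}.

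Our main theorem concerns all simple integrable modules and all \(n\). It does not refer to a cluster structure.

\begin{theorem}\label{main}
Let \(n\geq2\) and let \(L\) be a simple module in \(\mathcal O_{\mathrm{int}}(\Uinf)\).
\begin{enumerate}
\item If \(L\ast\Sigma^kL\) is simple for all \(k\geq1\), then \(\phi_n(\chi_q(L))\) is the \(q\)-character of a simple \(\Utor\)-module.
\item \(\phi_n(\chi_q(L))\) is the \(q\)-character of a real simple module if and only if \(L\ast\Sigma^kL\) is simple for all \(k\geq0\).
\item Every real simple module in \(\mathcal O_{\mathrm{int}}(\Utor)\) is obtained as in part 2.
\end{enumerate}
\end{theorem}

In part 1 the module \(L\) may be imaginary. Parts 2 and 3 are not special to type \(A\). Let \(D\) be a finite connected graph without loops, and let \(\tilde D\to D\) be a connected Galois covering with arbitrary group \(G\). There is again a folding map \(\phi\). We call a simple module \(L\) for \(\tilde D\) \emph{\(G\)-real} if \(L\ast gL\) is simple for all \(g\in G\).

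\begin{theorem}\label{real}
A simple module for \(\tilde D\) folds to a real simple module for \(D\) if and only if it is \(G\)-real. Every real simple module for \(D\) is obtained in this way. Folding induces a bijection from the \(G\)-orbits of prime \(G\)-real modules to the prime real simple modules for \(D\).
\end{theorem}

Let \(\Gamma^\ell_{D}\) be the Hernandez--Leclerc ice quiver of level \(\ell\), recalled in Section~\ref{s-cluster}.

\begin{theorem}\label{cluster}
For every \(\ell\geq1\), the ice quiver \(\Gamma^\ell_{\tilde D}\) is strongly globally foldable with respect to \(G\). A cluster variable of \(\Gamma^\ell_{\tilde D}\) is sent by \(\phi\) to a cluster variable of \(\Gamma^\ell_D\) if and only if it belongs to an orbit-cluster. Each cluster variable of \(\Gamma^\ell_D\) comes from exactly one \(G\)-orbit.
\end{theorem}

Silberberg's theorem is contained in the case where \(\ell=1\), \(\tilde D=A_\infty\) and \(D\) is an even cycle. We note three further points.
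\begin{enumerate}
\item The \(q\)-character of any real simple \(\Utor\)-module can be computed from quantum affine algebras of type \(A\).
\item The analogue of Hernandez's conjecture fails for finite coverings (Remark~\ref{r-finite}), while Theorems~\ref{real} and \ref{cluster} hold for them.
\item Theorem~\ref{main}(3) does not extend to imaginary modules, and the condition in Theorem~\ref{main}(1) is not always necessary (Remarks~\ref{r-imag} and \ref{r-converse}).
\end{enumerate}

The proofs take place on Nakajima's graded quiver varieties. For Theorem~\ref{main}(1) we take traces of diagram automorphisms, an idea of Lusztig \cite{Lus}. For Theorem~\ref{real} we express reality by an open orbit condition. Such a criterion was conjectured in \cite{GS,LM}, and its sufficiency at level one goes back to \cite{N11}. Vanishing cycles are applied to related questions in type \(A\) in \cite{Dro}. We include a complete proof of the version that we need. We then combine it with the deck torus used in \cite{TZ}, Gabriel's covering theory \cite{Gab}, and iterated coverings as in \cite{Wei}.

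\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{s-prelim} fixes notation and states the geometric results that we use.
\item Section~\ref{s-simple} proves Theorem~\ref{main}(1).
\item Section~\ref{s-rigid} establishes the open orbit criterion.
\item Section~\ref{s-real} proves Theorem~\ref{real}, and with it the rest of Theorem~\ref{main}.
\item Section~\ref{s-cluster} proves Theorem~\ref{cluster}.
\item Section~\ref{s-further} gives examples showing the limits of these results.
\end{itemize}

\section{Preliminaries}\label{s-prelim}

\subsection{Graphs and \(q\)-characters}

Until Section~\ref{s-real}, \(D\) is any locally finite graph without loops, with vertex set \(I\). Multiple edges are allowed. Dimension vectors \(u,v,w\) are finitely supported maps \(I\times\C^*\to\N\), and \(|v|\) is the sum of the entries of \(v\). Set
\[
A_{i,a}=Y_{i,aq^{-1}}Y_{i,aq}\prod_{\text{edges }i-j}Y_{j,a}^{-1},
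\]
and define \(Cv\) by \(A^v=Y^{Cv}\). For multiple edges this is the convention of \cite[Remark 3.13]{N11}, which agrees with \cite{H11,Sil} when \(n=2\).

We consider simple modules up to twists by one-dimensional modules. The simple module \(L(w)\) with highest monomial \(Y^w\) has \(\chi_q(L(w))=Y^wF_w\). Here \(F_w\) is a power series in the \(A_{i,a}^{-1}\) with constant term \(1\). The product \(L(w_1)\ast L(w_2)\) is simple exactly when \(F_{w_1}F_{w_2}=F_{w_1+w_2}\).

If \(D\) is infinite, \(F_w\) means the coefficientwise limit over finite full subgraphs, and statements on modules mean the corresponding identities of series. For \(A_\infty\) this limit is the usual \(q\)-character \cite[Proposition 3.11]{H11}. A covering \(\rho:\tilde D\to D\) gives the folding map \(\phi(Y_{i,a})=Y_{\rho(i),a}\), which satisfies \(\phi(A_{i,a})=A_{\rho(i),a}\). We write \(\rho_*\) and \(\rho^*\) for push-down and pull-back.

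\subsection{Recollection on graded quiver varieties}

Let \(V,W\) be \((I\times\C^*)\)-graded spaces of dimensions \(v,w\). A linear map has \emph{degree \(d\)} if it multiplies spectral parameters by \(q^d\). We write \(\Hom(V,W)_d\) for the \(I\)-graded maps of degree \(d\), and \(\hom_d(v,w)\) for its dimension. We will often use the linear form
\[
\theta_w(v)=\hom_{-1}(v,w)-\hom_1(v,w).
\]
Consider maps of degree \(-1\): a map \(B_h:V_i\to V_j\) for each oriented edge \(h:i\to j\), and \(I\)-graded maps \(\alpha:W\to V\) and \(\beta:V\to W\). Fix signs \(\varepsilon(h)=-\varepsilon(\bar h)\); on a covering we use the pulled back signs. Put \(\mu(B)=\sum_h\varepsilon(h)B_hB_{\bar h}\). The data are \emph{stable} if \(\ker\beta\) contains no nonzero \(B\)-invariant graded subspace. They are \emph{costable} if the image of \(\alpha\) generates \(V\).

The variety \(\M(v,w)\) is the quotient of the stable solutions of \(\mu(B)+\alpha\beta=0\) by \(GL(v)=\prod GL(V_{i,a})\). It is smooth, of dimension
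\[
\hom_{-1}(v,w)+\hom_1(v,w)-\kappa(v),\qquad \kappa(v)=\hom_0(v,v)-b(v,v)+\hom_2(v,v),
\]
where \(b(u,v)=\sum_{h:i\to j}\sum_a u_{i,a}v_{j,aq^{-1}}\). There is a projective map \(\pi\) from \(\M(v,w)\) to an affine variety \(\M_0(w)\). The coordinate ring of \(\M_0(w)\) is generated by the entries of the matrices \(x_p=\beta B_p\alpha\), for all paths \(p\). The fibre \(\La(v,w)=\pi^{-1}(0)\) is the locus \(\alpha=0\).

Put \(\K(v,w)=\pi_*\C[\dim\M(v,w)]\). Let \(\mathsf L(v,w)\) be the image of \(H^*_{\La}(\M)\to H^*(\M)\), that is, the quotient of \(H^*_\La(\M)\) by the radical of the intersection form. We place \(H^k\) in degree \(k-\dim\M\), and write \(c(v,w)\in\N[t^{\pm1}]\) for the graded dimension of \(\mathsf L(v,w)\). It depends only on the full subgraph supporting \(v\) and on the restriction of \(w\) to that subgraph.

\begin{theorem}[{\cite[Sections 7 and 14]{N01}, \cite[Section 3]{N11}}]\label{nak}
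\begin{enumerate}
\item \(H^*(\M)\simeq H^*(\La)\), and \(H^*(\M)\) is spanned by algebraic cycles.
\item \(\M_0(w)\) has finitely many strata, one for each \(u\) with \(w-Cu\geq0\). This stratum consists of the stable and costable solutions of dimension \(u\).
\item Let \(IC_u\) be the intersection complex of that stratum. Then
\[
\K(v,w)\simeq\bigoplus_{u\leq v}IC_u\otimes\mathsf L(v-u,w-Cu),
\]
and \(c(v,w)\) is invariant under \(t\mapsto t^{-1}\).
\item \(F_w=\sum_v c(v,w)|_{t=1}A^{-v}\). \qed
\end{enumerate}
\end{theorem}

In part 2, Nakajima also requires \(\M(u,w)\neq\emptyset\). This is automatic. Indeed, \(w-Cu\geq0\) lets one choose successively each \(V_{i,aq}\) inside the kernel of \(W_{i,a}\oplus\bigoplus_{i-j}V_{j,a}\to V_{i,aq^{-1}}\), which gives a point of \(\La(u,w)\).

\subsection{Torus actions}\label{s-torus}

We use two actions of \(\C^*\) on \(\M(v,w)\).
\begin{itemize}
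\item If \(W=W_1\oplus W_2\), we scale the summands with opposite weights. The fixed locus is \(\bigsqcup_{v_1+v_2=v}\M(v_1,w_1)\times\M(v_2,w_2)\).
\item A covering with group \(\Z\) is given by integers \(\omega(h)=-\omega(\bar h)\) recording changes of sheet, and a lift \(\tilde w\) of \(w\) gives a \(\Z\)-grading of \(W\). These weights define the \emph{deck action}. Its fixed locus is \(\bigsqcup_{\rho_*\tilde v=v}\M(\tilde v,\tilde w)\).
\end{itemize}
In both cases, hyperbolic restriction \cite{Bra} sends \(\K(v,w)\) to \(\bigoplus_Z\pi_*\C_Z[\dim Z+d_Z]\). Here \(Z\) runs over the fixed components, and \(d_Z\) is the number of negative normal weights minus the number of positive ones; see \cite{VV}, \cite[Section 3.5]{N11} and \cite[Theorem 1.4]{TZ}. Comparing skyscraper summands at \(0\) for the first action gives the coefficientwise inequalities
\begin{equation}\label{ineq}
c(v,w_1+w_2)\leq\sum_{v_1+v_2=v}t^{d(v_1,v_2)}c(v_1,w_1)c(v_2,w_2),\qquad F_{w_1+w_2}\leq F_{w_1}F_{w_2}.
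\end{equation}
With a suitable direction of the action, \(d(v,0)=\theta_{w_2}(v)\) and \(d(0,v)=-\theta_{w_1}(v)\).

Finally, let \(\Phi_f\) be the vanishing cycle functor of a function \(f\), shifted so as to preserve perversity. If \(f\) is invariant, then \(\Phi_f\) commutes with hyperbolic restriction of equivariant complexes \cite{Ric}.

\section{Folding of simple modules}\label{s-simple}

\subsection{Finite cyclic coverings}

Let \(\rho:\tilde D\to D\) be a Galois covering whose group is generated by an element \(\sigma\) of order \(N\). For vectors \(v,w\) on \(D\), put \(\hat v=\rho^*v\) and \(\hat w=\rho^*w\). Then \(\sigma\) acts on \(\M(\hat v,\hat w)\), which has dimension \(N\dim\M(v,w)\).

\begin{lemma}\label{count}
We have \(\sum_k\tr(\sigma,H^k(\La(\hat v,\hat w)))\,t^k=\sum_k\dim H^k(\La(v,w))\,t^{Nk}\).
\end{lemma}
\begin{proof}
Reduce modulo a large prime \(r\), with Frobenius \(\mathrm{Fr}\). By Lang's theorem, the fixed points of \(\sigma\mathrm{Fr}\) on \(\M(\hat v,\hat w)\) are the classes of stable solutions for \(D\) over \(\mathbb F_{r^N}\), with one change: \(B_h\) is semilinear for \(\mathrm{Fr}^{\omega(h)}\), where \(\omega(h)\in\Z/N\Z\) is the change of sheet. We claim that their number does not depend on \(\omega\).

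First count all solutions, by Fourier transform as in \cite{Hau}. Fix a nontrivial Galois invariant additive character \(\psi\). The number of solutions is the average over \(\epsilon\in\Hom(V,V)_2\) of
\[
\sum_{B,\alpha,\beta}\psi\bigl(\tr\epsilon(\mu(B)+\alpha\beta)\bigr).
\]
This sum factors over edges and vertices. An edge contributes the number of all \(B_{\bar h}\) times the number of \(B_h\) commuting with \(\epsilon\). Each pair \((V_i,\epsilon)\) has a graded Jordan basis, so it is isomorphic to its Frobenius twists. Hence the count does not depend on \(\omega\).

Any solution has a largest invariant subspace \(U\subseteq\ker\beta\). It is a solution with \(W=0\), and \(V/U\) is stable. Given these two solutions, the remaining equation is a linear map from the off-diagonal blocks of \((B,\alpha)\) to \(\Hom(V/U,U)_{-2}\). Its cokernel is dual to the space of degree \(2\) maps \(U\to V/U\) that commute with \(B\) and land in \(\ker\beta\). This space is zero by stability. We get a recursion for the number of stable solutions whose coefficients do not depend on \(\omega\), and the claim follows.

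The number of fixed points is therefore \(|\M(v,w)(\mathbb F_{r^N})|\). By Theorem~\ref{nak}(1), for infinitely many \(r\) the Frobenius acts on \(H_c^{2j}\) of both varieties by \(r^j\). The trace formula and Poincar\'e duality give the lemma.
\end{proof}

\begin{proposition}\label{twining}
The graded trace of \(\sigma\) on \(\mathsf L(\hat v,\hat w)\) is \(c(v,w)(t^N)\).
\end{proposition}
\begin{proof}
Let \(\mathcal U\) index the strata of \(\M_0(w)\). The \(\sigma\)-stable strata of \(\M_0(\hat w)\) are indexed by the \(\hat u\) with \(u\in\mathcal U\). Pulling back a stable and costable solution gives a fixed point \(y_u\) in each of them.

The fibre of \(\pi\) over \(y_u\) is \(\La(\hat v-\hat u,\hat w-C\hat u)\), and we check that this holds equivariantly. A point of the fibre is a stable extension of an unframed solution \(U\) by the solution \(y_u\). Such extensions are classified by the middle cohomology of a three-term complex. Its outer cohomology vanishes because \(y_u\) is stable and costable. So the middle cohomology is an exact functor of \(U\), represented by an injective module \(J\) over the preprojective algebra, and the fibre is a variety of submodules of \(J\). The automorphism \(\sigma\) acts on \(J\). An equivariant linear projection of \(J\) onto its socle gives the map \(\beta\), and hence the required identification.

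Let \(P_{u,v}\) and \(Z_{u,u'}\) be the graded traces of \(\sigma\) on the stalks at \(y_u\) of \(\K(\hat v,\hat w)\) and \(IC_{\hat u'}\), shifted by the dimension of the stratum \(\hat u\). Let \(M_{u',v}\) be the graded trace on the multiplicity spaces of \(IC_{\hat u'}\) in the perverse cohomology of \(\K(\hat v,\hat w)\). Strata that are not \(\sigma\)-stable contribute no trace, so \(P=ZM\).

The matrix \(Z\) is unitriangular, with off-diagonal entries in \(t^{-1}\C[t^{-1}]\). The matrix \(M\) is unitriangular on \(\mathcal U\times\mathcal U\). It is invariant under \(t\mapsto t^{-1}\), by relative hard Lefschetz for an invariant ample class. These properties determine \(Z\), and then \(M\), from \(P\).

Graded dimensions give a factorization with the same properties for \(D\). By Lemma~\ref{count}, the two matrices \(P\) differ by \(t\mapsto t^N\). So do the two matrices \(M\), and we take the entry \((0,v)\).
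\end{proof}

\begin{proposition}\label{cyclic}
Let \(w=\rho_*\tilde w\). If \(F_{\hat w}\) and \(\prod_{k=0}^{N-1}F_{\sigma^k\tilde w}\) have the same coefficient at \(A^{-\hat v}\), then \(F_w\) and \(\phi(F_{\tilde w})\) have the same coefficient at \(A^{-v}\).
\end{proposition}
\begin{proof}
Write \(\hat W=\bigoplus_k\sigma^k\tilde W\), and let \(T=(\C^*)^N\) scale the summands. For \(\M=\M(\hat v,\hat w)\), consider the map \(H^*_{T,\La}(\M)\to H^*_T(\M)\) of free \(\C[z_0,\dots,z_{N-1}]\)-modules. Restrict it to the line \(z_k=\zeta^kz\), where \(\zeta\) is a primitive \(N\)-th root of unity.

Let \(\tau\) act as \(\zeta^{\pm j}\sigma\) in cohomological degree \(2j\), with the sign chosen so that \(\tau\) fixes \(z\). Then \(\tau\) is \(\C[z]\)-linear, has finite order and commutes with our map. The image at \(z=0\) is \(\mathsf L(\hat v,\hat w)\). The \(\zeta^k\) are distinct, so by localization the image at \(z=1\) is
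\[
\bigoplus_{v_0+\dots+v_{N-1}=\hat v}\ \bigotimes_k\mathsf L(v_k,\sigma^k\tilde w).
\]
On each eigenspace of \(\tau\), the rank at \(0\) is at most the rank at \(1\), which is the generic rank by homogeneity. The total ranks agree by hypothesis. Hence \(\tau\) has the same trace on the two images.

At \(z=0\), Proposition~\ref{twining} shows that only degrees \(2j\) with \(N\mid j\) contribute, and that the trace is \(\dim\mathsf L(v,w)\). At \(z=1\), only the summands with \(v_k=\sigma^k\tilde v\) contribute, and then \(\rho_*\tilde v=v\). On such a summand \(\sigma\) permutes the factors cyclically, so \(\tau\) has trace \(\dim\mathsf L(\tilde v,\tilde w)\).
\end{proof}

\subsection{The covering by \(A_\infty\)}

We will approximate \(A_\infty\) by a long cycle. The vector \(\hat v\) winds around that cycle, so the hypothesis of Proposition~\ref{cyclic} cannot be read off directly from \(A_\infty\). The next lemma deals with this.

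\begin{lemma}\label{local}
Let \(D\) be a cycle with at least three vertices. Let \(u\) be minimal among the vectors at which \(F_{w_1}F_{w_2}\) and \(F_{w_1+w_2}\) differ. Then \(A^{-u}\) occurs in \(F_{w_1}\) or in \(F_{w_2}\).
\end{lemma}
\begin{proof}
We recall the construction of \cite{H05,H07}. Let \(L_i=L(w_i)\), with highest vector \(e_i\). The algebra acts on \(M=L_1\otimes L_2\otimes\C(s)\), where
\[
x_i^+(z)\mapsto x_i^+(z)\otimes1+\phi_i^-(z)\otimes x_i^+(sz),\qquad
x_i^-(z)\mapsto1\otimes x_i^-(sz)+x_i^-(z)\otimes\phi_i^+(sz).
\]
Let \(R\) be the local ring at \(s=1\). The vector \(e_1\otimes e_2\) generates an \(R\)-lattice \(\Lambda\) in \(M\), and \(L_1\ast L_2=\Lambda/(s-1)\Lambda\). Put \(M^0=L_1\otimes L_2\otimes R\).

Index the \(l\)-weight spaces of \(L_i\) by vectors \(v_i\), and grade \(M\) by \(v=v_1+v_2\). The lattice \(\Lambda\) is graded, since different \(v\) give different eigenvalues at \(s=1\). Raising operators send \(M_v\) into the sum of the \(M_{v'}\) with \(v'<v\). Call \(y\in M\) \emph{singular} if all raising operators send it into \(\Lambda\). By the choice of \(u\), singular vectors in \(M_v\) lie in \(\Lambda\) for \(0<v<u\), and some singular \(y\in M_u\) does not.

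Suppose that \(A^{-u}\) occurs in neither series. The \emph{leading term} of a vector is its component with the largest \(|v_2|\). Raising operators act on \(L_1\otimes e_2\) through the first factor, so by induction \((L_1)_{v_1}\otimes e_2\subseteq\Lambda\) for \(v_1<u\). Lowering operators act on leading terms through the second factor, up to powers of \(s\). As \((L_1)_u=0\), every nonzero vector of \(M^0_u\) that is homogeneous for \(|v_2|\) is the leading term of a vector of \(\Lambda_u\).

Let the leading term \(y'\) of \(y\) have \(|v_2|=k\). As \((L_2)_u=0\), we have \(k<|u|\). For any word \(X\) of length \(|u|-k\) in the raising operators, \(Xy\) lies in \(\Lambda\), and its component in \(e_1\otimes L_2\) is \((X\otimes1)y'\). The formula for \(x_i^-(z)\) shows that this component of any vector of \(\Lambda\) lies in \(M^0\). Since \(L_1\) is simple, the words \(X\) separate its vectors of depth \(|u|-k\). Thus \(y'\in M^0\).

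We can now lower \(k\) by subtracting a vector of \(\Lambda_u\) from \(y\). Repeating this gives \(y\in\Lambda\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Write \(L=L(\tilde w)\). For quantum affine algebras, a product of simple modules is simple if all pairwise products are \cite{H10}. Applying this to segments of \(A_\infty\), we see that every finite product of distinct translates of \(L\) is simple.

Fix a vector \(v\) on the \(n\)-cycle. We discard all dimension vectors that involve a spectral parameter not occurring in \(v\). By stability, there is then an \(r\) such that \(c(u,w)\neq0\) forces \(u\) to lie within distance \(r\) of the support of \(w\), on any graph.

Take \(N\) large and even. Let \(w'\) be the push-down of \(\tilde w\) to the \(Nn\)-cycle, and let \(\sigma\) be the rotation by \(n\). Then \(F_{w'}\) is the folding of \(F_{\tilde w}\). For \(S\subseteq\Z/N\Z\) put \(w_S=\sum_{k\in S}\sigma^kw'\), and consider the identity
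\begin{equation}\label{prod}
F_{w_S}=\prod_{k\in S}F_{\sigma^kw'}.
\end{equation}
Call \(u\) \emph{short} if it vanishes at some vertex of the cycle. A short vector is supported on a segment, which lifts to \(A_\infty\). Restricted to that segment, both sides of \eqref{prod} are the product of the \(F_{\Sigma^k\tilde w}\) over the integers \(k\) above \(S\). So \eqref{prod} holds at short vectors.

Split \(\Z/N\Z\) into two intervals \(S_1,S_2\) of equal length. For \(S=S_i\), both sides of \eqref{prod} involve only short vectors, so they are equal. If \eqref{prod} failed for \(S=\Z/N\Z\), then Lemma~\ref{local}, applied to \(w_{S_1}\) and \(w_{S_2}\), would give a failure at a short vector. Hence it holds, in particular at the pull-back of \(v\). Proposition~\ref{cyclic} now gives the required equality of coefficients at \(A^{-v}\).
\end{proof}

\section{Real modules and rigid endomorphisms}\label{s-rigid}

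Let \(\Pi\) be the preprojective algebra of \(D\). By a \(\Pi\)-module we mean a graded space with maps \(B_h\) of degree \(-1\) such that \(\mu(B)=0\). Let \(J_W\) be the injective module with
\[
\Hom_\Pi(V,J_W)_d=\Hom(V,W)_{d-1}.
\]
Its graded pieces are finite-dimensional, and it is the union of the finite-dimensional submodules \(J_W^{(k)}\) killed by the paths of length \(k\). The points of \(\La(v,w)\) are its submodules of dimension \(v\).

Fix a basis of \(\Pi\) made of paths, and let \(\beta:J_W\to W\) be the universal map. A morphism \(\eta:J_W\to J_{W'}\) of degree \(d\) is determined by \(\beta\eta=\sum_p\eta_p\beta B_p\). Here \(p\) runs over the basis, and \(\eta_p\) is any map of degree \(d+|p|\) from the part of \(W\) at the end of \(p\) to the part of \(W'\) at its start. So these morphisms form a finite-dimensional space.

Put \(E_W=\End_\Pi(J_W)_2\). For \(\xi\in E_W\) and \(\xi'\in E_{W'}\), consider
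\[
\Hom_\Pi(J_W,J_{W'})_0\to\Hom_\Pi(J_W,J_{W'})_2,\qquad\eta\mapsto\xi'\eta-\eta\xi .
\]
Let \(\Hom(\xi,\xi')\) be its kernel and \(e(\xi,\xi')\) the dimension of its cokernel. With these morphisms the \(\xi\) form a Krull--Schmidt category. We call \(\xi\) \emph{rigid} if \(e(\xi,\xi)=0\). This means that its \(\Aut(J_W)\)-orbit is open, so a rigid element of \(E_W\) is unique up to isomorphism.

\begin{proposition}\label{criterion}
The following conditions on \(w_1,w_2\) are equivalent.
\begin{itemize}
\item[(a)] \(L(w_i)\ast L(w_j)\) is simple for all \(i,j\in\{1,2\}\).
\item[(b)] If \(v\neq0\) and \(c(v,w_i)\neq0\), then \(\theta_{w_i}(v)>0\), and \(\theta_{w_j}(v)\geq0\) for \(j\neq i\).
\item[(c)] There are \(\xi_i\in E_{W_i}\) such that \(\xi_1\oplus\xi_2\) is rigid.
\end{itemize}
\end{proposition}

\subsection{Proof that (c) implies (a)}

For \(\xi\in E_W\), define the function \(f_\xi=\sum_p\tr(\xi_px_p)\) on \(\M_0(w)\). Let \(\mathfrak m\) be the ideal of \(0\). Modulo \(\mathfrak m^2\), the matrix \(x_p\) depends linearly on the class of \(p\) in \(\Pi\). Hence the \(f_\xi\) span \(\mathfrak m/\mathfrak m^2\).

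\begin{lemma}\label{critical}
Let \(\xi\) be rigid, and let \(\mathrm{Cr}\) be the critical locus of \(f_\xi\circ\pi\) on \(\M(v,w)\). Then \(0\) is isolated in \(\pi(\mathrm{Cr})\cup\{0\}\). If \(v\neq0\) and \(\mathrm{Cr}\) meets \(\La(v,w)\), then \(\theta_w(v)>0\).
\end{lemma}
\begin{proof}
The map \(\mu(B)+\alpha\beta\) is a submersion at stable points. So at a critical point there is a Lagrange multiplier \(\epsilon\in\Hom(V,V)_2\). It satisfies
\[
\beta\epsilon=\sum_p\xi_p\beta B_p,\qquad\epsilon\alpha=\sum_pB_p\alpha\xi_p,
\]
and each \([\epsilon,B_h]\) is a fixed signed sum of terms \(B_{p''}\alpha\xi_p\beta B_{p'}\). Computing \(\beta[\epsilon,B_r]\alpha\) in two ways, we find that \(\sum_p(\xi_px_{pr}-x_{rp}\xi_p)\) equals a quadratic expression in the \(x\)'s.

Let \(\eta\in\End_\Pi(J_W)_0\). Multiply by \(\eta_r\), take the trace and sum over \(r\). This shows that an element of \(f_{\eta\xi-\xi\eta}+\mathfrak m^2\) vanishes on \(\pi(\mathrm{Cr})\). By rigidity and Nakayama's lemma, these elements generate \(\mathfrak m\) near \(0\).

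If \(\alpha=0\), the equations say that \(V\subseteq J_W\) is \(\xi\)-stable. Since \(J_W\) is injective and \(\xi\) is rigid, the map \(\eta\mapsto\xi\eta-\eta\xi\) from \(\Hom_\Pi(V,J_W)_0\) to \(\Hom_\Pi(V,J_W)_2\) is onto. Its kernel has dimension \(\theta_w(v)\) and contains the inclusion.
\end{proof}

For rigid \(\xi\), let \(m_\xi(v)\) be the graded dimension of the stalk of \(\Phi_{f_\xi}\K(v,w)\) at \(0\). Near \(0\), this complex is supported at \(0\). Hence hyperbolic restriction does not change this stalk. If \(\xi_1\oplus\xi_2\) is rigid, Section~\ref{s-torus} and the Thom--Sebastiani theorem give
\begin{equation}\label{TS}
m_{\xi_1\oplus\xi_2}(v)=\sum_{v_1+v_2=v}t^{d(v_1,v_2)}m_{\xi_1}(v_1)m_{\xi_2}(v_2).
\end{equation}

\begin{lemma}\label{vanishing}
If \(\xi\in E_W\) is rigid, then \(m_\xi(v)=c(v,w)\) for all \(v\).
\end{lemma}
\begin{proof}
The perverse sheaf \(\Phi_{f_\xi}IC_u\) is a summand of \(\Phi_{f_\xi}\K(u,w)\). So its stalk at \(0\) lies in degree \(0\). Let \(\nu_\xi(u)\) be its dimension, taken to be \(0\) if there is no stratum \(u\). Then \(\nu_\xi(0)=1\) and
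\[
m_\xi(v)=\sum_u\nu_\xi(u)\,c(v-u,w-Cu).
\]
We prove \(\nu_\xi(v)=0\) for \(v\neq0\) by induction on \(v\), for all rigid \(\xi\) at once. Apply \eqref{TS} to the rigid element \(\xi\oplus\xi\). By the induction hypothesis it reads
\[
c(v,2w)+\nu_{\xi\oplus\xi}(v)=\sum t^{d(v_1,v_2)}c(v_1,w)c(v_2,w)+(t^{\theta_w(v)}+t^{-\theta_w(v)})\nu_\xi(v).
\]
By \eqref{ineq}, the last term is bounded coefficientwise by the constant \(\nu_{\xi\oplus\xi}(v)\). If \(\nu_\xi(v)\neq0\), this forces \(\theta_w(v)=0\), contrary to Lemma~\ref{critical}.
\end{proof}

Under (c), every \(\xi_i\oplus\xi_j\) is rigid. So (a) follows from \eqref{TS} at \(t=1\). The deck action gives the following in the same way.

\begin{corollary}\label{deck}
Let \(\rho\) be a covering with group \(\Z\) and let \(\tilde\xi\in E_{\tilde W}\). If \(\tilde\xi\) and \(\rho_*\tilde\xi\) are rigid, then \(\phi(F_{\tilde w})=F_{\rho_*\tilde w}\).
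\end{corollary}
\begin{proof}
On the covering, use the lifted basis of paths. Then \(f_{\rho_*\tilde\xi}\) is invariant under the deck action and restricts to \(f_{\tilde\xi}\) on the fixed locus. Hence \(m_{\rho_*\tilde\xi}(v)=\sum_{\rho_*\tilde v=v}m_{\tilde\xi}(\tilde v)\) at \(t=1\). Apply Lemma~\ref{vanishing}.
\end{proof}

\subsection{Proof that (a) implies (b)}

Let \(v\neq0\) and \(c(v,w_i)\neq0\). Let \(T=\C^*\) act on \(X=\M(v,w_i+w_j)\) through the two summands of the framing. Let \(\Lambda\) be the quotient of \(H^*_{T,\La}(X)\) by the radical of its \(\C[z]\)-valued intersection form. By localization, \(\Lambda[z^{-1}]\) is the orthogonal sum of the spaces
\[
\mathsf L(v_1,w_i)\otimes\mathsf L(v_2,w_j)[z^{\pm1}],
\]
each with its intersection form twisted by the inverse Euler class of the normal bundle. By (a), the form has the same rank at \(z=0\) as generically. It is homogeneous, so the lattice \(\Lambda\) is self-dual.

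Consider the fixed component \(Z=\M(v,w_i)\). Its normal bundle is \(N_\alpha\oplus N_\beta\), given by the maps \(\alpha,\beta\) of the second summand, and \(\operatorname{rk}N_\beta-\operatorname{rk}N_\alpha=\theta_{w_j}(v)\). The total space of \(N_\beta\) is a smooth closed subvariety of the open set where the first summand alone gives stability. It contains the part of \(\La\) in that open set. By the Thom isomorphism, the \(Z\)-component of any element of \(\Lambda\) therefore lies in \(\eu(N_\alpha)\mathsf L(v,w_i)[z]\).

It follows that \(\Lambda_Z=\eu(N_\beta)\mathsf L(v,w_i)[z]\) pairs with \(\Lambda\) into \(\C[z]\). By self-duality, \(\Lambda_Z\subseteq\Lambda\). The Gram determinant of \(\Lambda_Z\) is a nonzero multiple of
\[
z^{\theta_{w_j}(v)\dim\mathsf L(v,w_i)},
\]
because \(\eu(N_\beta)/\eu(N_\alpha)\) is a constant times \(z^{\theta_{w_j}(v)}\) times a unipotent operator. Thus \(\theta_{w_j}(v)\geq0\).

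If \(i=j\), let \(s\) exchange the two summands. It lies in the connected group \(GL_2\), so it acts trivially on \(\Lambda/z\Lambda\). As \(v\neq0\), it moves \(Z\) to another component. For \(y,y'\in\Lambda_Z\) we get \((y,y')=(y,y'-sy')\in z\C[z]\). Thus \(\theta_{w_i}(v)>0\). \qed

\subsection{Proof that (b) implies (c)}

Put \(W=W_1\oplus W_2\). Take \(k\) so large that restriction from \(E_W\) to \(\Hom_\Pi(J_W^{(k)},J_W)_2\) is bijective. Let \(\Omega\subset I\times\C^*\) be the support of \(J_W^{(k)}\). In this subsection the vectors \(u,v\) are supported on \(\Omega\).

Let \(Q\) be the quiver on \(\Omega\) whose representations are the pairs \((B,\epsilon)\) with \(\epsilon\in\Hom(V,V)_2\). The critical points of \(\Psi=\tr(\epsilon\mu(B))\) are the \(\Pi\)-modules with an endomorphism \(\epsilon\). They are the modules over a finite-dimensional algebra \(\mathsf A\), a truncation of the Jacobian algebra of \cite{HL16}. The Euler form of \(Q\) is \(\langle u,v\rangle=\hom_0(u,v)-b(u,v)-\hom_2(u,v)\), and a direct computation gives
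\begin{equation}\label{skew}
\theta_{Cu}(v)=\langle v,u\rangle-\langle u,v\rangle .
\end{equation}

Write \([X]\) for the virtual Poincar\'e polynomial, with \([\C]=t^2\). Let \(\mathcal X\) be a constructible class of representations, stable under rescaling \(\epsilon\), and let \(\mathcal X_v\) be its locus in dimension \(v\). Following \cite{BBS}, put \([X,\Psi]=[X\cap\Psi^{-1}(0)]-[X\cap\Psi^{-1}(1)]\) and
\[
a_v(\mathcal X)=t^{\langle v,v\rangle}[\mathcal X_v,\Psi]/[GL(v)]\in\mathbb Q((t^{-1})).
\]
All nonzero fibres of \(\Psi\) are isomorphic, so \([X,\Psi]\) is multiplicative for sums of functions on products. Suppose that \(\mathcal X\) consists of the representations with a subrepresentation in \(\mathcal T\) and quotient in \(\mathcal F\), and that this subrepresentation is unique. Writing representations in block triangular form, as in \cite{Rei}, gives
\begin{equation}\label{hall}
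a_v(\mathcal X)=\sum_{u+v'=v}t^{\langle u,v'\rangle-\langle v',u\rangle}a_u(\mathcal T)a_{v'}(\mathcal F).
\end{equation}
For the class of all representations we write \(a_v\). Since \(\Psi\) is linear in \(\epsilon\), we have \(a_v=t^{\kappa(v)}[\{\mu(B)=0\}]/[GL(v)]\).

\begin{lemma}\label{limit}
Let \(w'\) be positive at \((i,aq^{\pm1})\) for all \((i,a)\in\Omega\), and suppose \(\theta_{w'}(v)\neq0\) for \(0<v\leq v_0\). Let \(\mathcal F\) be the class of representations whose nonzero subrepresentations all have \(\theta_{w'}>0\). Then for \(v\leq v_0\),
\[
\lim_{N\to\infty}t^{-N\theta_{w'}(v)}c(v,Nw')=a_v(\mathcal F).
\]
If \(\theta_{w'}(v)<0\), then \(c(v,Nw')=0\) for large \(N\).
\end{lemma}
\begin{proof}
Let \(\mathcal T\) be the class whose nonzero quotients all have \(\theta_{w'}<0\). A representation of dimension at most \(v_0\) has a unique subrepresentation in \(\mathcal T\) with quotient in \(\mathcal F\). So \eqref{hall} computes \(a_v\).

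Let \(z(u,w)\) be the graded dimension of the stalk of \(IC_u\) at \(0\). It lies in \(t^{-1}\N[t^{-1}]\) for \(u\neq0\). Put \(\bar z(u,w)=t^{-\theta_w(u)}z(u,w)\) and \(\bar c(v,w)=t^{-\theta_w(v)}c(v,w)\). Theorem~\ref{nak} and \eqref{skew} give
\begin{equation}\label{KL}
t^{\kappa(v)-2\hom_{-1}(v,w)}[\La(v,w)]=\sum_{u+v'=v}t^{\langle u,v'\rangle-\langle v',u\rangle}\bar z(u,w)\,\bar c(v',w-Cu).
\end{equation}
Take \(w=Nw'-Cu_0\) with \(u_0\) fixed; this is nonnegative for large \(N\). The codimension of the non-injective maps \(\beta\) tends to infinity. Hence the left side of \eqref{KL} tends to \(a_v\).

We show by induction on \(v\), for all \(u_0\), that \(\bar z(v,w)\to a_v(\mathcal T)\) and \(\bar c(v,w)\to a_v(\mathcal F)\). Let \(v\neq0\). Comparing \eqref{hall} with \eqref{KL} gives \(\bar z(v,w)+\bar c(v,w)\to a_v(\mathcal T)+a_v(\mathcal F)\).

If \(\theta_{w'}(v)>0\), then \(\mathcal T_v\) is empty and \(\bar z(v,w)\to0\). If \(\theta_{w'}(v)<0\), then \(\mathcal F_v\) is empty. By positivity in \eqref{KL}, the degree of \(\bar c(v,w)\) is bounded above. So for large \(N\), the polynomial \(c(v,w)\) has only negative powers of \(t\), and it vanishes by symmetry.
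\end{proof}

For a linear form \(\theta\), a representation is \emph{semistable} if \(\theta\) vanishes on it and is nonnegative on its subrepresentations. Let \(\mathcal S\) be the class of these.

\begin{lemma}\label{nonzero}
Let \(\theta\) be rational. If there is a semistable \(\mathsf A\)-module of dimension \(v_0\neq0\), then \(a_v(\mathcal S)\neq0\) for some \(0<v\leq v_0\).
\end{lemma}
\begin{proof}
We may assume that the module is stable. Consider pairs of a semistable representation \(V\) of \(Q\) and a linear form on \(V\). Call a pair stable if the kernel of the form contains no nonzero semistable subrepresentation. Stable pairs of dimension \(v_0\) have a smooth fine moduli space \(\mathcal N\), projective over the affine quotient of the representation space \cite{ER}. Every pair has a largest semistable subrepresentation in the kernel, with stable quotient. If the conclusion fails, the argument for \eqref{hall} therefore gives \([\mathcal N,\Psi]=0\).

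Let \(\C^*\) scale \(\epsilon\). Every cycle of \(Q\) involves \(\epsilon\), so every point of \(\mathcal N\) has a limit at \(0\). By Bia\l ynicki-Birula, \(\mathcal N\) is a disjoint union of affine space bundles over the fixed components \(Z\), say of ranks \(r_Z\). As \(\Psi\) has weight one, it is linear on each fibre. It vanishes on the fibre over \(y\) exactly when \(y\) is a critical point. Hence
\[
[\mathcal N,\Psi]=\sum_Zt^{2r_Z}[Z\cap\mathrm{Crit}(\Psi)].
\]
Our module, with any nonzero form, is a critical point, and so is its limit. A nonempty variety has a virtual Poincar\'e polynomial with positive leading coefficient. Thus the sum is nonzero.
\end{proof}

Now assume (b). Let \(S\) be the finite set of \(v\neq0\) with \(c(v,w_1)\neq0\) or \(c(v,w_2)\neq0\). Let \(U\subseteq\mathbb R^\Omega\) be the set of forms \(\theta\) that are positive on \(S\) and satisfy \(\theta<r_1\theta_{w_1}+r_2\theta_{w_2}\) in every coordinate, for some \(r_1,r_2>0\). It is open and convex. By (b), its closure contains \(\theta_{w_1}\) and \(\theta_{w_2}\).

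\emph{No \(\theta\in U\) has a nonzero semistable \(\mathsf A\)-module.} Suppose there is one, of dimension \(v_0\). Semistability of a given module is a rational polyhedral condition, so we may take \(\theta\) rational. Increase all its coordinates slightly to get a rational \(\theta^+\in U\). For \(0<v\leq v_0\), we then have \(\theta^+(v)>0\) if \(\theta(v)\geq0\), and \(\theta^+(v)<0\) otherwise.

A positive multiple of \(\theta^+\) has the form \(\theta_{w'}\) with \(w'=k_1w_1+k_2w_2+w_0\), where \(\theta_{w_0}\) has negative coordinates. This only prescribes differences of entries of \(w_0\), so we can take \(w_0\) positive wherever Lemma~\ref{limit} requires it. That lemma gives \(c(v,Nw_0)=0\) for \(0<v\leq v_0\) and large \(N\).

By \eqref{ineq}, any such \(v\) with \(c(v,Nw')\neq0\) is then a sum of elements of \(S\), so \(\theta(v)>0\). Hence if \(\theta(v)=0\), Lemma~\ref{limit} gives \(a_v(\mathcal S)=a_v(\mathcal F)=0\). This contradicts Lemma~\ref{nonzero}.

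\emph{Construction of \(\xi_1\) and \(\xi_2\).} Asai \cite[Theorem 1.4]{Asa} proved the following for any finite-dimensional algebra: the connected components of the interior of the set of forms with no nonzero semistable module are the open cones of the two-term silting complexes. The summands of such a complex give a basis of the Grothendieck group, and the two terms of a minimal two-term presilting complex have no common summand \cite[Theorem 5.1, Proposition 2.5]{AIR}. We use the dual statements, for injective modules.

Let \(I_i^0\) and \(I_i^1\) be the injective \(\mathsf A\)-modules representing \(V\mapsto\Hom(V,W_i)_{-1}\) and \(V\mapsto\Hom(V,W_i)_1\). Their difference has class \(\theta_{w_i}\). Both classes lie in one closed silting cone. So there are maps \(g_i:I_i^0\to I_i^1\) whose sum \(g:I^0\to I^1\) is presilting. This means that every map \(I^0\to I^1\) has the form \(ga+a'g\), for endomorphisms \(a,a'\). In particular, each \(g_i\) has an open orbit.

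For \(\xi\in E_{W_i}\), let \(\epsilon-\xi:I_i^0\to I_i^1\) be the map \(\beta\mapsto\beta\epsilon-\sum_p\xi_p\beta B_p\). By Yoneda's lemma, every map \(I_i^0\to I_i^1\) is a sum of terms \(\beta\mapsto\eta\beta B_p\epsilon^j\). Therefore
\[
\Aut(I_i^1)\times E_{W_i}\to\Hom_{\mathsf A}(I_i^0,I_i^1),\qquad(a,\xi)\mapsto a(\epsilon-\xi),
\]
has surjective differential at \((1,0)\), and its image meets the open orbit. We may thus take \(g_i=\epsilon-\xi_i\).

Put \(\xi=\xi_1\oplus\xi_2\). The \(\mathsf A\)-module \(V=(J_W^{(k)},\xi)\) embeds in \(\ker g\). Any map \(V\to I^1\) extends to \(I^0\), so it factors through \(g\). In other words, \(\eta\mapsto\eta\xi-\xi\eta\) maps \(\Hom_\Pi(V,J_W)_0\) onto \(\Hom_\Pi(V,J_W)_2\). By the choice of \(k\) and the injectivity of \(J_W\), the element \(\xi\) is rigid. This completes the proof of Proposition~\ref{criterion}. \qed

\begin{corollary}\label{prime}
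The module \(L(w)\) is real if and only if \(E_W\) contains a rigid element \(\xi\). In that case it is prime if and only if \(\xi\) is indecomposable.
\end{corollary}
\begin{proof}
The first claim is the case \(w_1=w_2\). A decomposition of \(\xi\) gives a factorization of \(L(w)\). Conversely, let \(w=w_1+w_2\) and \(F_w=F_{w_1}F_{w_2}\). Then \(F_{2w}\leq F_{2w_1}F_{2w_2}\leq F_{w_1}^2F_{w_2}^2=F_{2w}\), so (a) holds. By uniqueness of the open orbit, \(\xi\simeq\xi_1\oplus\xi_2\).
\end{proof}

\section{Folding of real modules}\label{s-real}

For a Galois covering \(\rho\) with group \(G\), unique lifting of paths gives \(\rho_*J_W=J_{\rho_*W}\) and
\begin{equation}\label{push}
\Hom(\rho_*\xi,\rho_*\xi')=\bigoplus_{g\in G}\Hom(\xi,g\xi'),\qquad e(\rho_*\xi,\rho_*\xi')=\sum_{g\in G}e(\xi,g\xi').
\end{equation}
In particular, \(\xi\) is rigid whenever \(\rho_*\xi\) is.

\begin{lemma}\label{lift}
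For a covering with group \(\Z\), every rigid \(\xi\in E_W\) is isomorphic to a push-down.
\end{lemma}
\begin{proof}
Let \(\C^*\) act on the components \(\eta_p\) with weight \(\omega(p)\). Then \(\Aut(J_W)\rtimes\C^*\) acts on \(E_W\) and preserves the open orbit. So the stabilizer of \(\xi\) maps onto \(\C^*\). It therefore has a cocharacter of some degree \(r>0\) over \(\C^*\).

After conjugation, this cocharacter is \(s\mapsto(\lambda(s),s^r)\), with \(\lambda(s)\) a graded automorphism of \(W\). Thus \(\xi_p\) lowers \(\lambda\)-weights by \(r\omega(p)\). Placing the weight \(k\) part of \(W\) on the sheet \(\lfloor k/r\rfloor\) gives a lift of \(\xi\).
\end{proof}

From now on \(D\) is finite and connected. Let \(\hat D\) be its universal covering, with free deck group \(\mathsf F\).

\begin{proposition}\label{tree}
Let \(H\) be a subgroup of \(\mathsf F\), and let \(\rho:\hat D\to\hat D/H\) be the projection.
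\begin{enumerate}
\item Every rigid element on \(\hat D/H\) is isomorphic to some \(\rho_*\hat\xi\).
\item If \(\hat\xi\in E_{\hat W}\) and \(\rho_*\hat\xi\) is rigid, then \(\phi(F_{\hat w})=F_{\rho_*\hat w}\).
\item If \(\hat\xi\) is indecomposable, then so is \(\rho_*\hat\xi\).
\end{enumerate}
\end{proposition}
\begin{proof}
The lower central series of \(\mathsf F\) has trivial intersection, and its quotients are free abelian of finite rank. Refine it to a chain of normal subgroups \(\mathsf F_k\), starting from \(\mathsf F_0=\mathsf F\), with quotients \(\Z\) or \(1\). Put \(D_k=\hat D/(H\cap\mathsf F_k)\). Each covering \(D_{k+1}\to D_k\) has group \(\Z\) or \(1\). The girth of \(D_k\) tends to infinity, since \(\mathsf F_k\) eventually avoids any given nontrivial conjugacy class.

(1) We may assume that the element is indecomposable. By Lemma~\ref{lift} and \eqref{push}, it lifts successively to rigid indecomposable elements \(\xi_k\) on \(D_k\). The lengths of the paths occurring in \(\xi_k\) are bounded in terms of the spectral parameters. By indecomposability, these paths and the framing lie in a ball of radius independent of \(k\). For large \(k\) this ball lifts isomorphically to \(\hat D\), and \(\xi_k\) lifts with it.

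(2) The push-downs of \(\hat\xi\) to all the \(D_k\) are rigid. Let \(w_k\) be their framings. By Corollary~\ref{deck}, each \(F_{w_k}\) folds to \(F_{w_0}\). The terms of degree at most \(r\) in \(F_{w_k}\) involve only the \(r\)-neighbourhood of the framing. So for large \(k\) they are the foldings of the corresponding terms of \(F_{\hat w}\).

(3) The group \(H\) is torsion-free and acts freely, so \(g\hat\xi\not\simeq\hat\xi\) for \(g\neq1\). By \eqref{push}, the homogeneous non-isomorphisms span an ideal of codimension one in the finite-dimensional algebra \(\End(\rho_*\hat\xi)\). Each of them is nilpotent. So all elements of this ideal have trace zero in the regular representation, and it contains no nonzero idempotent. Hence the algebra is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Write \(\rho:\tilde D=\hat D/H\to D\). By Proposition~\ref{criterion}, uniqueness of open orbits and \eqref{push}, the module \(L(\tilde w)\) is \(G\)-real if and only if \(\rho_*\tilde\xi\) is rigid for some \(\tilde\xi\in E_{\tilde W}\).

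Suppose this holds. Lift \(\tilde\xi\) to \(\hat D\), and apply Proposition~\ref{tree}(2) to \(H\) and to \(\mathsf F\). We get \(\phi(F_{\tilde w})=F_{\rho_*\tilde w}\), and \(L(\rho_*\tilde w)\) is real by Corollary~\ref{prime}. Every real simple module for \(D\) arises in this way: lift its rigid element to \(\hat D\) and push it down to \(\tilde D\).

By Proposition~\ref{tree}(3), \(\tilde\xi\) is indecomposable if and only if \(\rho_*\tilde\xi\) is. So prime modules correspond to prime modules. Suppose that \(\rho_*\tilde\xi\simeq\rho_*\tilde\xi'\) with \(\tilde\xi,\tilde\xi'\) indecomposable. By \eqref{push}, the identity of \(\tilde\xi\) is a sum of maps factoring through translates of \(\tilde\xi'\). One of them is invertible, so \(\tilde\xi\simeq g\tilde\xi'\) for some \(g\). This gives the bijection.

Finally, suppose that \(L(\tilde w)\) folds to a real simple module \(L(w)\). We must show that it is \(G\)-real. Choose a \(G\)-real module \(L(\tilde w_0)\) with the same folding. Then \(\sum_gg\tilde w=\rho^*w=\sum_gg\tilde w_0\). Since \(c(v,w)\) depends only on \(w\) near \(v\), the series
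\[
F_{2\rho^*w},\qquad P=\prod_{g\in G}F_{g\tilde w}^2,\qquad P_0=\prod_{g\in G}F_{g\tilde w_0}^2
\]
are well defined even if \(G\) is infinite. Finite sums of translates of the rigid element of \(\tilde w_0\) are rigid. Together with \eqref{ineq}, this gives \(P_0=F_{2\rho^*w}\leq P\).

Suppose that \(P\) and \(P_0\) first differ in degree \(r\). Let \(R\) be the degree \(r\) part of \(\log F_{\tilde w}-\log F_{\tilde w_0}\). It is a polynomial with \(\phi(R)=0\), and the degree \(r\) part of \(P-P_0\) is \(2\sum_ggR\). Since \(P\geq P_0\), the sum of the coefficients of \(R\) over each \(G\)-orbit of monomials is nonnegative. These sums add up to zero, so they all vanish. Then \(\sum_ggR=0\), a contradiction.

Thus \(P=F_{2\rho^*w}\). By \eqref{ineq}, replacing two factors \(F_{\tilde w}F_{g\tilde w}\) of \(P\) by \(F_{\tilde w+g\tilde w}\) gives a series between \(F_{2\rho^*w}\) and \(P\). Hence \(F_{\tilde w}F_{g\tilde w}=F_{\tilde w+g\tilde w}\) for every \(g\), including \(g=1\).
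\end{proof}

\section{Folding of cluster algebras}\label{s-cluster}

The ice quiver \(\Gamma_D^\ell\) of \cite{HL10,HL16} has vertices \((i,r)\) with \(i\in I\) and \(0\leq r\leq2\ell+1\). Those with \(r\leq1\) are frozen. Its arrows are \((i,r)\to(i,r+2)\), and \((i,r)\to(j,r-1)\) for each oriented edge \(i\to j\). Arrows between frozen vertices are omitted. The initial variable at \((i,r)\) is the \(q\)-character of the Kirillov--Reshetikhin module with highest monomial \(Y_{i,q^r}Y_{i,q^{r+2}}\cdots\), where the exponents of \(q\) are at most \(2\ell+1\).

For a bipartite graph, this quiver splits into two parity classes. For \(A_\infty\) and \(\ell=1\), the class \(r\equiv i\pmod 2\) becomes the seed \(\Gamma_\infty\) of \cite{Sil} after mutation at all its vertices \((i,3)\).

\begin{theorem}[{\cite[Theorem 1.2.1(II)]{Qin}, \cite[Theorem 1.3]{GLS}}]\label{qin}
Every cluster monomial of \(\Gamma_D^\ell\) is the \(q\)-character of a simple module. The modules given by cluster variables are prime. \qed
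\end{theorem}

Qin works with graded quiver varieties of arbitrary acyclic quivers, which covers finite bipartite graphs. Primality follows from the irreducibility of cluster variables \cite{GLS}. For a non-bipartite graph, the quiver and the varieties are those of one parity class of its bipartite double cover. The theorem passes to infinite graphs by taking limits over finite subgraphs, since highest monomials are determined by \(g\)-vectors.

We recall the terminology of \cite[Section 4]{Sil}. An ice quiver with a free \(G\)-action is \emph{strongly \(G\)-admissible} if no oriented path of length one or two joins two vertices of the same orbit. One can then mutate at a whole orbit. The quiver is \emph{strongly globally foldable} if it stays admissible under all sequences of orbit-mutations. The resulting families of variables are the \emph{orbit-clusters}. By local finiteness, any finite part of such a seed occurs in an ordinary seed.

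After an orbit-mutation of an admissible quiver, three things hold \cite[Section 4]{Sil}. There is no arrow inside an orbit. The mutated quotient quiver is obtained by taking the quotient and cancelling \(2\)-cycles. The new variables fold to the variables of the mutated quotient seed.

\begin{proof}[Proof of Theorem~\ref{cluster}]
Arrows of \(\Gamma^\ell_{\tilde D}\) change \(r\) by \(2\) or \(-1\), so this quiver is admissible. Its quotient is \(\Gamma^\ell_D\). The initial variables are \(G\)-real, so by Theorem~\ref{real} they fold to the initial variables for \(D\).

Suppose that a sequence of orbit-mutations reaches a non-admissible quiver for the first time, with variables \(X_j\). Then the \(\phi(X_j)\) form a cluster for \(D\), and there is a path \(j\to k\to gj\). At least one of \(j,k\) is mutable. Passing to \(k\to gj\to gk\) if needed, we may assume that \(k\) is mutable.

Let \(X_kX_k'=M_++M_-\) be the exchange relation at \(k\). There is no arrow between \(k\) and its translates, so \(X_k'\) lies in a common cluster with each of its translates. By Theorem~\ref{qin}, it is prime and \(G\)-real. By Theorem~\ref{real}, \(\phi(X_k')\) is the \(q\)-character of a prime simple module.

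Let \(M\) be the greatest common divisor of the cluster monomials \(\phi(M_+)\) and \(\phi(M_-)\). It is divisible by \(\phi(X_j)\). The exchange relation for \(D\) reads
\[
\phi(X_k)\,Y=\bigl(\phi(M_+)+\phi(M_-)\bigr)/M,
\]
where \(Y\) is a cluster variable. Hence \(\phi(X_k')=MY\). Both factors are \(q\)-characters of nontrivial simple modules, which is a contradiction. This proves strong global foldability.

It follows that orbit-clusters fold to clusters, and that every cluster is obtained. Now suppose that a simple module folds to a cluster variable. By Theorem~\ref{real}, it is \(G\)-real and prime, and it is a translate of any orbit-cluster variable with the same folding. Orbit-clusters are \(G\)-stable, so the remaining claims follow.
\end{proof}

\section{Further remarks and perspectives}\label{s-further}

For even \(n\), define \(\delta_n\) on the \(n\)-cycle by
\[
Y^{\delta_n}=\prod_{i\text{ even}}Y_{i,1}\prod_{j\text{ odd}}Y_{j,q^3}.
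\]
For adjacent vertices \(i\) even and \(j\) odd, define \(v_{ij}\) by \(A^{v_{ij}}=A_{i,q}A_{j,q^2}\). If \(n\geq4\), then \(\M(v_{ij},\delta_n)\simeq\C\), so \(c(v_{ij},\delta_n)=0\).

\begin{remark}\label{r-imag}
For \(w=\delta_n\), the space \(E_W\) has one coordinate for each edge. The group \(\Aut(J_W)\) acts on it through \((\C^*)^n\) modulo scalars, so there is no open orbit. Thus \(L(\delta_n)\) is imaginary for every even \(n\), as predicted in \cite[Conjecture 1.5]{Sil}. The case \(n=2\) is \cite[Example 6.15]{N11}. For \(n\geq6\), one can also combine \cite{TZ} with the last claim of \cite{Sil}.

For \(n\geq4\), this module is not the folding of any simple \(\Uinf\)-module. Indeed, in any lift \(\tilde w\) of \(\delta_n\), some adjacent pair \(i,j\) has non-adjacent lifts. Then \(v_{ij}\) has a lift \(\tilde v\) for which \(\M(\tilde v,\tilde w)\) is a point. So \(A^{-v_{ij}}\) occurs in \(\phi_n(F_{\tilde w})\).
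\end{remark}

\begin{remark}\label{r-converse}
Let \(L\) be the real simple \(\Uinf\)-module with highest monomial \(Y_{0,1}Y_{1,q^3}\). Its variety \(\M_0\) is \(\C\), and \(\M_0(\delta_2)\) is \(\C^2\). Each has two strata. Write \(\chi_{i,a}\) for the fundamental \(q\)-characters. By Theorem~\ref{nak}, both \(\chi_q(L)\) and \(\chi_q(L(\delta_2))\) equal \(\chi_{0,1}\chi_{1,q^3}-\chi_{-1,q}\chi_{2,q^2}\), with indices read on the respective graph. So \(L\) folds to the imaginary simple module \(L(\delta_2)\). By Theorem~\ref{main}(2), the converse of Theorem~\ref{main}(1) fails for \(n=2\).
\end{remark}

\begin{remark}\label{r-finite}
Fold \(L(\delta_4)\) along the covering of the \(2\)-cycle by the \(4\)-cycle. The result has highest monomial \(Y^{2\delta_2}\), and \(A^{-v_{01}}\) does not occur in \(\phi(F_{\delta_4})\). However, \(\M(v_{01},2\delta_2)\) is the total space of \(\mathcal O(-1,-1)^{\oplus2}\) over \(\mathbb P^1\times\mathbb P^1\). Its zero section has self-intersection \(2\), so \(c(v_{01},2\delta_2)\neq0\). Hence this folding is not the \(q\)-character of any module.
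\end{remark}

We do not have a necessary and sufficient condition for a folding to be simple and imaginary. In particular, we do not know whether the converse of Theorem~\ref{main}(1) holds for \(n\geq3\).

\end{document}
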